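\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\rc}[1]{\mu^{\mathrm{RC}}_{#1,p,q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The bunkbed problem, the Potts model and the flow polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bunkbed inequality for the random cluster measure holds on all graphs when $q=2$, by a theorem of H\"aggstr\"om. Ayyer, Linusson and Ravichandran have shown that it can fail when $0.56<q<1.43$. We settle the problem in the whole range $0<q\le 4$: for each $p\in(0,1)$, the inequality holds on all graphs if and only if $q$ is $2$, $3$ or $4$. We also prove it whenever $q$ is a sum of two powers of two.

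The counterexamples for $q\ge1$ come from a connection with nowhere-zero flows. In particular, we show that the flow polynomial of an Eulerian graph can be negative at any prescribed non-integer between $1$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a plausible inequality turns out to be false, one would like to know how much of it can be saved. If the inequality comes with a parameter, it is tempting to look for a threshold, with counterexamples on one side and a theorem on the other. Kasteleyn's bunkbed conjecture~\cite[Remark~5]{BK} comes with such a parameter, the cluster weight $q$, and it is false at $q=1$ and true at $q=2$. We will see that there is no threshold between the two. The value $2$ is an isolated point of the set where the conjecture holds, and so is the value $3$.

All graphs in this article are finite. We start with the two objects involved.

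\begin{definition}
The \emph{bunkbed graph} $\tG$ of $G=(V,E)$ has two vertices $x_1,x_2$ for each $x\in V$. Its \emph{horizontal} edges are $x_1y_1$ and $x_2y_2$ for $xy\in E$, and its \emph{vertical} edges are $x_1x_2$ for $x\in V$.
\end{definition}

\begin{definition}
For $p\in[0,1]$ and $q>0$, the \emph{random cluster measure} of $G=(V,E)$ is the probability measure on subsets $S\subseteq E$ given by
\[
\rc{G}(S)\propto p^{|S|}(1-p)^{|E\setminus S|}q^{\kappa(S)},
\]
where $\kappa(S)$ counts the connected components of $(V,S)$.
\end{definition}

Bond percolation is the case $q=1$, and integers $q\ge2$ correspond to the Potts model with $q$ colours; see~\cite{Grimmett}. We study the following question.

\begin{problem}[{\cite[Problem 1.4]{ALR}}]
\label{prob:main}
Determine the pairs $(p,q)$ for which
\begin{equation}
\label{bunkbed}
\rc{\tG}(u_1\leftrightarrow v_1)\ge\rc{\tG}(u_1\leftrightarrow v_2)
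\end{equation}
holds for every graph $G$ and all vertices $u,v$ of $G$.
\end{problem}

To our knowledge, \eqref{bunkbed} has been established on all graphs for only one value of $q$, that of the Ising model.

\begin{theorem}[{\cite[Theorem 2.4]{Haggstrom}}]
\label{thm:haggstrom}
Inequality \eqref{bunkbed} holds for all $G$, $u$, $v$ and $p$ when $q=2$.
\end{theorem}

For percolation, Gladkov, Pak and Zimin~\cite{GPZ} found a counterexample by simulating a hypergraph of Hollom~\cite{Hollom}. Ayyer, Linusson and Ravichandran evaluated that construction by computer as a function of $q$, and obtained the following.

\begin{theorem}[{\cite[Theorem 1.6]{ALR}}]
\label{thm:alr}
If $0.56<q<1.43$, then \eqref{bunkbed} does not hold in general.
\end{theorem}

We extend both of these theorems.

\begin{theorem}
\label{thm:true}
Let $q=2^a+2^b$ with integers $a,b\ge0$, so that $q\in\{2,3,4,5,6,8,9,10,12,16,\dots\}$. Then \eqref{bunkbed} holds for all $G$, $u$, $v$ and $p$.
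\end{theorem}

\begin{theorem}
\label{thm:false}
Let $0<q<4$ with $q\notin\{2,3\}$, and let $0<p<1$. Then there is a connected simple graph $G$ with vertices $u,v$ for which \eqref{bunkbed} fails.
\end{theorem}

Together they solve Problem~\ref{prob:main} for $q\le4$.

\begin{corollary}
Let $0<q\le4$ and $0<p<1$. Then \eqref{bunkbed} holds for all $G$, $u$, $v$ if and only if $q\in\{2,3,4\}$.
\end{corollary}

None of the proofs uses a computer. We do not decide the problem for those $q>4$ that are not covered by Theorem~\ref{thm:true}.

Section~\ref{sec:background} collects what we need about the Potts model and the flow polynomial. The rest of the article goes as follows.

\begin{enumerate}
\item In Section~\ref{sec:true} we prove Theorem~\ref{thm:true}, allowing posts and edge-dependent weights. We use Ginibre's method of sums and differences of duplicated spins~\cite{Ginibre}. Its use for reflections of the Ising model is classical; see Messager and Miracle-Sol\'e~\cite{MMS}. The new ingredient is a splitting of the colours into two groups, which are given opposite sign conventions.

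\item The graph in~\cite{GPZ} is a long path whose vertices are joined to three posts. In Section~\ref{sec:paths} we study such paths with any number of posts, and reduce the bunkbed difference to a trace. For $q\ge1$, the leading term of this trace is the flow polynomial of an Eulerian graph of our choosing.

\item In Section~\ref{sec:small} we make the trace negative for every $q\le1$, using three posts.

\item In Section~\ref{sec:flows} we find Eulerian graphs with negative flow polynomial at every non-integer $q\in(1,4)$. The range $3<q<4$ needs an estimate for an average over $4$-regular graphs, which is proved in Appendix~\ref{sec:app}.
\end{enumerate}

\section{Background}
\label{sec:background}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $(q)_n=q(q-1)\cdots(q-n+1)$, and $\delta(s,t)$ is the Kronecker delta. Graphs called $\Gamma$ may have loops and multiple edges. Such a graph is \emph{even} if all its degrees are even, a loop counting twice, and \emph{Eulerian} if it is even and connected. The \emph{nullity} of an edge set $S$ is $\nu(S)=|S|-|V|+\kappa(S)$. For the full edge set we write $\kappa(\Gamma)$ and $\nu(\Gamma)$.

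Given edge weights $w_e\ge0$, put $w^S=\prod_{e\in S}w_e$. The weighted random cluster measure is proportional to $w^Sq^{\kappa(S)}$, and $\rc{G}$ is the case $w_e=p/(1-p)$. On a bunkbed graph, the two copies of an edge of $G$ always receive the same weight. For a set $T\subseteq V$ of \emph{posts}, $\tG_T$ is obtained from $\tG$ by contracting the vertical edges at $T$. Its measure is the limit of that of $\tG$ as the weights of these edges tend to infinity. The other vertical edges keep their weights, which may be zero.

\subsection{The Potts model}
\label{sec:potts}

The bunkbed inequality on $\tG_T$ says that the polynomial
\[
D(q)=\sum_{S}w^Sq^{\kappa(S)}\big(1[u_1\leftrightarrow v_1]-1[u_1\leftrightarrow v_2]\big)
\]
is non-negative at $q$. Suppose that $q$ is a positive integer. For a colouring $\sigma$ of the vertices of $\tG_T$ with $q$ colours, put
\begin{align*}
W(\sigma)&=\prod_{e=xy}\big(1+w_e\delta(\sigma_x,\sigma_y)\big),\\
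\Delta(\sigma)&=\delta(\sigma_{u_1},\sigma_{v_1})+\delta(\sigma_{u_2},\sigma_{v_2})-\delta(\sigma_{u_1},\sigma_{v_2})-\delta(\sigma_{u_2},\sigma_{v_1}).
\end{align*}
Expanding the product shows that, for any vertices $x$ and $y$,
\[
\sum_\sigma W(\sigma)\delta(\sigma_x,\sigma_y)=\sum_Sw^Sq^{\kappa(S)}\Big(\frac1q+\Big(1-\frac1q\Big)1[x\leftrightarrow y]\Big).
\]
By the symmetry between the two layers, it follows that
\begin{equation}
\label{potts}
2\Big(1-\frac1q\Big)D(q)=\sum_\sigma W(\sigma)\Delta(\sigma).
\end{equation}

Colourings are also useful when $q$ is not an integer. Let $f(\tau)$ be a polynomial in the quantities $\delta(\tau_s,\tau_t)$, $s,t\in T$, whose coefficients are rational functions of $q$. Then $f(\tau)$ depends only on the partition $\pi$ of $T$ into colour classes, and
\[
\sum_{\tau:T\to[q]}f(\tau)=\sum_\pi(q)_{|\pi|}f(\pi).
\]
For real $q$, a sum over colourings will always mean the rational function on the right. An identity between such functions holds identically once it holds for all large integers $q$. We transfer only identities in this way, never inequalities.

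\subsection{The flow polynomial}

The \emph{flow polynomial} of $\Gamma=(V,E)$ is
\[
F_\Gamma(q)=\sum_{S\subseteq E}(-1)^{|E\setminus S|}q^{\nu(S)}.
\]
It is multiplicative over components and blocks, it is unchanged by subdividing an edge, and it equals $q-1$ for a cycle or a loop. We mostly use the form
\begin{equation}
\label{flow}
Z_\Gamma(q):=\sum_{\tau:V\to[q]}\ \prod_{xy\in E}\big(q\delta(\tau_x,\tau_y)-1\big)=q^{|V|}F_\Gamma(q),
\end{equation}
which again follows by expanding the product.

\section{Sums of two powers of two}
\label{sec:true}

We prove a more general form of Theorem~\ref{thm:true}.

\begin{theorem}
\label{thm:weighted}
Let $q=2^a+2^b$ with integers $a,b\ge0$. Then $D(q)\ge0$ for every graph $G$, every set of posts, all weights and all vertices $u,v$.
\end{theorem}

Take the set of colours to be the disjoint union $Q=Q_1\sqcup Q_2$ of the groups $Q_1=(\mathbb Z/2)^a$ and $Q_2=(\mathbb Z/2)^b$. Extend each character $\chi$ of either group by zero to all of $Q$, and define two functions on $Q\times Q$ by
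\[
\chi^{\pm}(s,s')=
\begin{cases}
\chi(s)\pm\chi(s')&\text{if $\chi$ is a character of $Q_1$},\\
\chi(s')\pm\chi(s)&\text{if $\chi$ is a character of $Q_2$}.
\end{cases}
\]
Let $\mathcal F$ consist of all the functions $\chi^\pm$ together with $\delta$.

\begin{lemma}
\label{lem:site}
If $f$ is a product of members of $\mathcal F$, with repetitions allowed, then $\sum_{s,s'\in Q}f(s,s')\ge0$.
\end{lemma}

\begin{proof}
If the number of factors of the form $\chi^-$ is odd, then $f$ is antisymmetric and the sum is zero. Otherwise $f$ is symmetric, and the sum equals
\[
\sum_{Q_1\times Q_1}f+\sum_{Q_2\times Q_2}f+2\sum_{Q_1\times Q_2}f.
\]
Recall that a character has non-negative sum over its group. On $Q_1\times Q_2$, each factor of $f$ is of the form $\chi(s)$, $\chi(s')$ or $0$. So $f$ is either zero or a character of $Q_1\times Q_2$, and the last sum is non-negative.

On $Q_i\times Q_i$, write $s'=s+r$ and fix $r$. A factor coming from the other group vanishes, and $\delta$ is the constant $1[r=0]$. A factor $\chi^\pm$ coming from $Q_i$ equals $(1\pm\chi(r))\chi(s)$ if $i=1$, and $(1\pm\chi(r))\chi(s')$ if $i=2$. Since $\chi(r)\in\{1,-1\}$, the product $f$ is a non-negative multiple of a character in $s$ or in $s'$, respectively. Its sum is therefore non-negative for each $r$.
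\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Posts are limits of vertical edges of large weight, so we may assume that there are none. Put $\omega_x=(\sigma_{x_1},\sigma_{x_2})\in Q\times Q$. Orthogonality of characters gives $\delta(s,t)=\sum_\chi c_\chi\chi(s)\chi(t)$ for $s,t\in Q$, where $\chi$ runs over the characters of both groups and $c_\chi=1/|Q_i|$ for a character of $Q_i$. Hence
\begin{align*}
\delta(\sigma_{x_1},\sigma_{y_1})+\delta(\sigma_{x_2},\sigma_{y_2})&=\frac12\sum_\chi c_\chi\big(\chi^+(\omega_x)\chi^+(\omega_y)+\chi^-(\omega_x)\chi^-(\omega_y)\big),\\
\Delta(\sigma)&=\sum_\chi c_\chi\,\chi^-(\omega_u)\chi^-(\omega_v).
\end{align*}
The two copies of an edge $e=xy$ contribute to $W$ the factor
\[
\exp\Big(\log(1+w_e)\big(\delta(\sigma_{x_1},\sigma_{y_1})+\delta(\sigma_{x_2},\sigma_{y_2})\big)\Big),
\]
and a vertical edge $e=x_1x_2$ contributes $1+w_e\delta(\omega_x)$. Expanding the exponentials writes $W\Delta$ as an absolutely convergent combination, with non-negative coefficients, of terms $\prod_{x\in V}f_x(\omega_x)$ in which each $f_x$ is a product of members of $\mathcal F$. The sum of such a term over $\sigma$ factorises over $x$, and is non-negative by Lemma~\ref{lem:site}. Now apply \eqref{potts}.
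\end{proof}

Theorem~\ref{thm:true} is the case of equal weights, with $p=1$ following by continuity.

\section{Paths with posts and a trace formula}
\label{sec:paths}

Let $q$ be a positive integer for the moment. Let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$, let $\one$ be the all-ones vector, and put $J=\one\one^\top$ and $P=I-J/q$. Given a colouring $\tau:T\to[q]$ and $t\in T$, set $\xi_t=\sqrt q\,Pe_{\tau_t}$ and $N_t=\xi_t\xi_t^\top$. Then
\begin{equation}
\label{relations}
\langle\xi_s,\xi_t\rangle=q\delta(\tau_s,\tau_t)-1,\qquad PN_t=N_tP=N_t,\qquad N_t^2=(q-1)N_t.
\end{equation}
For a non-empty word $\mathbf t=t_1\cdots t_n$ whose set of letters is $T$, define
\[
\Phi_{\mathbf t}(q,\theta)=\frac1{q-1}\sum_{\tau:T\to[q]}\tr\big[(P+\theta N_{t_1})\cdots(P+\theta N_{t_n})\big].
\]
We have $\tr P=q-1$ and $\tr(N_{s_1}\cdots N_{s_k})=\prod_i\langle\xi_{s_i},\xi_{s_{i+1}}\rangle$, with indices modulo $k$. So the sum is a polynomial in $q$ and $\theta$ that vanishes at $q=1$, and $\Phi_{\mathbf t}$ is itself a polynomial.

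\begin{proposition}
\label{prop:trace}
Let $q>0$, $0<p<1$ and $w=p/(1-p)$. If $\Phi_{\mathbf t}\big(q,w/(q+w)\big)<0$ for some word $\mathbf t$, then \eqref{bunkbed} fails on some connected simple graph.
\end{proposition}

\begin{proof}
Take a path from $u=x^1$ to $v=x^n$ passing through marked vertices $x^1,\dots,x^n$, with consecutive marked vertices at distance $m$. Add the letters in $T$ as new vertices, and join each $x^i$ to $t_i$. Call this connected simple graph $H$. We first compute $D$ for $\widetilde H_T$, with weight $w$ on every edge.

Let $q$ be a positive integer, and fix the colours $\tau$ of the posts in \eqref{potts}. Define $\iota:\mathbb R^q\to\mathbb R^q\otimes\mathbb R^q$ by $\iota f=f\otimes\one-\one\otimes f$, so that
\[
\Delta(\sigma)=\sum_{j\in[q]}(\iota e_j)(\sigma_{u_1},\sigma_{u_2})\,(\iota e_j)(\sigma_{v_1},\sigma_{v_2}).
\]
The sum of $W\Delta$ over the remaining colours is then $\tr(\iota^\top\mathcal M\iota)$, where $\mathcal M$ is the product along the path of the following transfer matrices.
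\begin{itemize}
\item Each edge of the path gives $K\otimes K$, where $K=J+wI$.
\item The marked vertex $x^i$ gives $L_i\otimes L_i$, where $L_i=I+we_je_j^\top$ with $j=\tau_{t_i}$.
\item Each vertical edge gives multiplication by $1+w\delta$.
\end{itemize}
All of these preserve the space of antisymmetric tensors, which contains the image of $\iota$. On this space the vertical edges act as the identity, $J\otimes J=0$, and $I\otimes J+J\otimes I=\frac12\iota\iota^\top$. Comparing eigenvalues gives $K^m=w^m\eps_m^{-1}(J+\eps_mI)$, where $\eps_m=q/((1+q/w)^m-1)$. Thus, on antisymmetric tensors,
\[
K^m\otimes K^m=w^{2m}\eps_m^{-1}\big(\tfrac12\iota\iota^\top+\eps_mI\big).
\]
Consequently $(1-1/q)D(q)=(w^{2m}/\eps_m)^{n-1}R(q,\eps_m)$, where
\[
R(q,\eps)=\frac12\sum_\tau\tr\Big[\iota^\top L_1^{\otimes2}\big(\tfrac12\iota\iota^\top+\eps I\big)L_2^{\otimes2}\cdots\big(\tfrac12\iota\iota^\top+\eps I\big)L_n^{\otimes2}\,\iota\Big].
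\]
Every matrix entry here is a polynomial in $\eps$ and Kronecker deltas. So $R$ is a polynomial in $q$ and $\eps$, independent of $m$. It is divisible by $q-1$, since $\iota=0$ when $q=1$. A direct calculation gives
\[
\tfrac12\iota^\top L_i^{\otimes2}\iota=(\one^\top L_i\one)L_i-L_iJL_i=(q+w)P+wN_{t_i},
\]
and so $R(q,0)=(q-1)(q+w)^n\Phi_{\mathbf t}(q,w/(q+w))$.

These identities extend to all real $q>0$. For fixed $q$ we have $\eps_m\downarrow0$ as $m\to\infty$, and
\[
D(q)=q\Big(\frac{w^{2m}}{\eps_m}\Big)^{n-1}\Big((q+w)^n\,\Phi_{\mathbf t}\Big(q,\frac w{q+w}\Big)+O(\eps_m)\Big).
\]
Fix $m$ so large that this is negative.

It remains to remove the posts, which we do with pendant vertices as in~\cite{Hollom,GPZ,ALR}. Let $G$ be obtained from $H$ by attaching $k$ pendant vertices to every $t\in T$. In $\tG$, each of them gives a path of three edges from the lower to the upper copy of $t$. Summing over the states of these three edges replaces the path by a single edge of weight $w'=w^3/(q^2+3qw+3w^2)$. Hence connection probabilities between vertices of $\widetilde H$ under $\rc{\tG}$ are those of $\widetilde H$ with weight $(1+w)(1+w')^k-1$ on the vertical edges at $T$. As $k\to\infty$ they converge to those of $\widetilde H_T$. So \eqref{bunkbed} fails for large $k$.
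\end{proof}

Repeating a letter many times plays the role of the fan gadget of~\cite{GPZ}. It also removes the dependence on $p$.

\begin{corollary}
\label{cor:criteria}
In each of the following cases, for every $p\in(0,1)$, inequality \eqref{bunkbed} fails on some connected simple graph.
\begin{enumerate}
\item We have $0<q<1$, and $\Phi_{\mathbf t}(q,1/(1-q))<0$ for some word $\mathbf t$.
\item We have $q\ge1$, and the polynomial $F_\Gamma(q)/(q-1)$ is negative at $q$ for some Eulerian graph $\Gamma$ with at least one edge.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\theta=w/(q+w)\in(0,1)$. By \eqref{relations},
\[
(P+\theta N_t)^k=P+\theta_kN_t,\qquad\text{where}\quad\theta_k=\theta\sum_{j=0}^{k-1}\big(1+\theta(q-1)\big)^j.
\]
So repeating every letter of $\mathbf t$ exactly $k$ times turns $\Phi_{\mathbf t}(q,\theta)$ into $\Phi_{\mathbf t}(q,\theta_k)$. If $q<1$, then $\theta_k\to1/(1-q)$, and (1) follows from Proposition~\ref{prop:trace}.

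If $q\ge1$, then $\theta_k\to\infty$. Choose $\mathbf t$ so that $t_1,\dots,t_n,t_1$ is an Euler tour of $\Gamma$. By \eqref{relations} and \eqref{flow}, the coefficient of $\theta^n$ in $\Phi_{\mathbf t}$ is $Z_\Gamma(q)/(q-1)<0$. Hence $\Phi_{\mathbf t}(q,\theta_k)<0$ for large $k$, which gives (2).
\end{proof}

\section{Counterexamples for $q\le1$}
\label{sec:small}

\begin{proposition}
\label{prop:small}
Theorem~\ref{thm:false} holds for $0<q\le1$.
\end{proposition}

\begin{proof}
For $q=1$, let $\Gamma$ be a triangle with every edge doubled. Summing over the five partitions of its vertices, we get
\begin{equation}
\label{triangle}
Z_\Gamma(q)=q(q-1)^6+3q(q-1)^3+q(q-1)(q-2)=q^3(q-1)(q^3-5q^2+10q-7).
\end{equation}
The last factor is $-1$ at $q=1$, so Corollary~\ref{cor:criteria}(2) applies.

For $q<1$ we use three letters $r,s,t$ and the words
\[
\mathbf t_k=\big((rsr)^k(sts)^k(trt)^k\big)^2.
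\]
We first compute with integers $q\ge3$. Put $c=1/(1-q)$ and $\Pi_s=P+cN_s$. By \eqref{relations}, $\Pi_s^2=\Pi_s$. The vector $\eta_{st}=\Pi_s\xi_t$ is zero if $\tau_s=\tau_t$. Otherwise it equals $\xi_t-c\xi_s$, and then $1+c\langle\eta_{st},\eta_{st}\rangle=c^2$. Since $\Pi_s\Pi_t\Pi_s=\Pi_s+c\,\eta_{st}\eta_{st}^\top$ and $\Pi_s\eta_{st}=\eta_{st}$, we have in both cases
\[
(\Pi_s\Pi_t\Pi_s)^k=\Pi_s+\gamma_k\,\eta_{st}\eta_{st}^\top,\qquad\text{where}\quad\gamma_k=c\sum_{j=0}^{k-1}c^{2j}.
\]
It follows that $\Phi_{\mathbf t_k}(q,c)=\sum_{j=0}^6\alpha_j(q)\gamma_k^j$. Here the $\alpha_j$ are rational functions, independent of $k$, with no pole other than $q=1$, and
\[
\alpha_6(q)=\frac1{q-1}\sum_\tau\big(\langle\eta_{rs},\eta_{st}\rangle\langle\eta_{st},\eta_{tr}\rangle\langle\eta_{tr},\eta_{rs}\rangle\big)^2.
\]
Only the $(q)_3$ colourings with three distinct colours contribute. For these, each of the three inner products equals
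\[
\langle\xi_s-c\xi_r,\xi_t-c\xi_s\rangle=-1-c(q-1)+c-c^2=c-c^2.
\]
Thus $\alpha_6(q)=q(q-2)(c-c^2)^6$.

Now let $0<q<1$. Then $c>1$, so $\alpha_6(q)<0$ and $\gamma_k\to\infty$. Hence $\Phi_{\mathbf t_k}(q,c)<0$ for large $k$, and Corollary~\ref{cor:criteria}(1) applies.
\end{proof}

\begin{remark}
The cubic in \eqref{triangle} was found in~\cite[Appendix A]{ALR} for Hollom's hypergraph, whose posts are visited along an Euler tour of the doubled triangle. Its real root $1.43\ldots$, the upper end of the interval in Theorem~\ref{thm:alr}, is therefore a flow root. It appears in that role in work of Dong~\cite{Dong}.
\end{remark}

\begin{remark}
Our graphs depend on both $p$ and $q$. So there is no conflict with the result of~\cite[Section 3]{ALR} for a fixed graph as $p\uparrow1$. For the same reason, Proposition~\ref{prop:small} does not decide the conjecture for the arboreal gas~\cite[Conjecture 1.7]{ALR}, which concerns the limit $q\to0$ with $p/q$ fixed.
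\end{remark}

\section{Eulerian graphs and counterexamples for $1<q<4$}
\label{sec:flows}

By Proposition~\ref{prop:small} and Corollary~\ref{cor:criteria}(2), the next result completes the proof of Theorem~\ref{thm:false}.

\begin{theorem}
\label{thm:flows}
For every non-integer $q\in(1,4)$, there is an Eulerian graph $\Gamma$ with $F_\Gamma(q)<0$.
\end{theorem}

The difficulty lies in keeping all degrees even. For general graphs, the sign of the flow polynomial in this range was studied by Goldberg and Jerrum~\cite{GJ}, whose gadgets include one built from the Petersen graph. We borrow from their setting the idea of using gadgets to force vertices to have different colours.

We argue by contradiction. If Theorem~\ref{thm:flows} fails at $q$, then multiplicativity over components gives
\begin{equation}
\label{hyp}
q>1\text{ is not an integer, and }Z_\Gamma(q)\ge0\text{ for every even graph }\Gamma.\tag{$*$}
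\end{equation}

\subsection{Gadgets}

A \emph{gadget} is a graph $\Gamma=(V,E)$ with a non-empty set $X\subseteq V$ of \emph{terminals}, such that all other vertices have even degree. Let $\pi$ be a partition of $X$, and colour $X$ so that the colour classes are the blocks of $\pi$. Let $h_{\Gamma,X}(\pi)$, or simply $h(\pi)$, be the sum of the product in \eqref{flow} over all colourings of $V\setminus X$. It is a polynomial in $q$, namely
\begin{equation}
\label{gadget}
h_{\Gamma,X}(\pi)=\sum_S(-1)^{|E\setminus S|}q^{|S|+\kappa_0(S)}.
\end{equation}
Here $S$ runs over the edge sets that connect no two terminals from different blocks, and $\kappa_0(S)$ counts the components without terminals. We write $\hat0$ for the partition into singletons, $\hat1$ for the partition with one block, and $\Gamma/X$ for the graph obtained by identifying all terminals and keeping all edges. The graph $\Gamma/X$ is even, because a graph cannot have exactly one vertex of odd degree. We have
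\begin{equation}
\label{closing}
Z_\Gamma(q)=\sum_\pi(q)_{|\pi|}h(\pi),\qquad Z_{\Gamma/X}(q)=q\,h(\hat1).
\end{equation}

\begin{lemma}
\label{lem:mono}
Assume \eqref{hyp}. Then $|h(\pi)|\le h(\hat1)$ for every gadget and every $\pi$.
\end{lemma}

\begin{proof}
By \eqref{closing}, $h(\hat1)\ge0$. Suppose that $M=\max_\pi|h(\pi)|>h(\hat1)$. Choose a maximiser with the least number $j\ge2$ of blocks, and identify the terminals within each block. The new gadget has $j$ terminals, and it satisfies $|h(\hat0)|=M$ and $|h(\pi)|<M$ for all $\pi\ne\hat0$.

Since $q$ is not an integer, there is an $n\ge j$ with $(q)_n<0$. Start with the vertex set $[n]$. For each $j$-subset $Y\subseteq[n]$, attach $2k$ copies of the new gadget, identifying the terminals of each copy with $Y$ in increasing order. The resulting graph $\Gamma_k$ is even, and
\[
M^{-2k\binom nj}Z_{\Gamma_k}(q)=\sum_\pi(q)_{|\pi|}\prod_Y\Big(\frac{h(\pi|_Y)}M\Big)^{2k},
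\]
where $\pi$ runs over the partitions of $[n]$. If $\pi\ne\hat0$, then $\pi|_Y\ne\hat0$ for some $Y$. So the right hand side tends to $(q)_n<0$ as $k\to\infty$, contradicting \eqref{hyp}.
\end{proof}

For two terminals, this bound improves itself.

\begin{lemma}
\label{lem:two}
Assume \eqref{hyp}. For a gadget with two terminals, put $A=h(\hat1)$ and $B=h(\hat0)$. Then $A\ge0$ and
\[
-\frac{q-1}{q+1}\,A\le B\le A.
\]
\end{lemma}

\begin{proof}
We know that $|B|\le A$, so we may assume that $B<0$. Take a path $y_0,y_1,\dots,y_{k+1}$. At each of $y_1,\dots,y_k$, attach two copies of the gadget by one of their terminals. Declare $y_0$, $y_{k+1}$ and the $2k$ unattached terminals of the copies to be the terminals. This is again a gadget, and we call its function $h_k$.

We compute $h_k$ for large integers $q$ by summing over the colours of $y_1,\dots,y_k$ in turn. Just before $y_i$ is treated, the partial sum is a function $f_i\in\mathbb R^q$ of the colour of $y_i$. We have $f_1=qe_j-\one$, where $j$ is the colour of $y_0$. To get $f_{i+1}$, we multiply $f_i$ by the contributions of the two copies at $y_i$, and then apply $qI-J$. In particular, the entries of each $f_i$ sum to zero.

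If all terminals have colour $j$, each step multiplies $qe_j-\one$ by $(q-1)A^2+B^2$. Now suppose that the terminals have distinct colours. Then $f_i$ takes a constant value $\beta_i$ on the colours not used by earlier terminals, and $\beta_1=-1$. If the two new terminals have colours $l$ and $l'$, then
\[
f_{i+1}=(qI-J)\big(B^2f_i+(AB-B^2)\beta_i(e_l+e_{l'})\big),
\]
so that $\beta_{i+1}=((q+2)B^2-2AB)\beta_i$. We obtain the polynomial identities
\[
h_k(\hat1)=(q-1)\big((q-1)A^2+B^2\big)^k,\qquad h_k(\hat0)=-\big((q+2)B^2-2AB\big)^k.
\]
Return to the given $q$. Lemma~\ref{lem:mono} with $k\to\infty$ gives $(q+2)B^2-2AB\le(q-1)A^2+B^2$, that is,
\[
(B-A)\big((q+1)B+(q-1)A\big)\le0.
\]
Since $B-A<0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows} for $q<3$]
Assume \eqref{hyp}, and apply Lemma~\ref{lem:two} to a single edge, for which $A=q-1$ and $B=-1$. We get $(q-1)^2\ge q+1$, and hence $q\ge3$.
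\end{proof}

\subsection{The range $3<q<4$}

Here we play two estimates against each other. The first is obvious for integer $q$, where $F_\Gamma$ counts nowhere-zero flows.

\begin{lemma}
\label{lem:upper}
Assume \eqref{hyp} and $3<q<4$. Let $\Gamma$ be an even graph with at most one vertex of degree greater than $4$. Then $F_\Gamma(q)\le(q-1)^{\nu(\Gamma)}$.
\end{lemma}

\begin{proof}
Both sides are multiplicative over blocks, are unchanged by suppressing vertices of degree $2$, and agree on cycles and loops. Also, the blocks of an even graph are even. So we may assume that $\Gamma$ is a loopless block with vertices $x_0,\dots,x_n$, where $x_0$ has degree at least $4$ and the others have degree exactly $4$. By the $st$-numbering theorem~\cite{LEC}, the vertices of a block can be ordered, starting from any prescribed vertex, so that every vertex other than the first and the last has both an earlier and a later neighbour. We take $x_0,\dots,x_n$ to be such an order.

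Let $k_i$ be the number of edges from $x_i$ to earlier vertices. Then $k_i\in\{1,2,3\}$ for $0<i<n$, and $k_n=4$. Since $\sum_ik_i=|E|\ge2n+2$, the value $3$ occurs at least as often as the value $1$.

Let $\Gamma_i$ be obtained from $\Gamma$ by deleting the edges among $x_0,\dots,x_i$ and merging these vertices. In $\Gamma_{i-1}$, delete the $k=k_i$ edges between $x_i$ and the merged vertex, and regard these two vertices as terminals. With $A$ and $B$ as in Lemma~\ref{lem:two}, we have
\[
Z_{\Gamma_{i-1}}=q(q-1)^kA+q(q-1)(-1)^kB,\qquad Z_{\Gamma_i}=qA.
\]
Use the upper bound on $B$ when $k$ is even and the lower bound when $k$ is odd. This gives $Z_{\Gamma_{i-1}}\le r_k\,q(q-1)^{k-1}Z_{\Gamma_i}$, where
\[
r_1=\frac{2(q-1)}{q+1}\le\frac65,\qquad r_3=\frac q{q+1}\le\frac45,\qquad r_2=r_4=1.
\]
Hence $\prod_ir_{k_i}\le1$. As $\Gamma_0=\Gamma$ and $Z_{\Gamma_n}=q$, we conclude that $Z_\Gamma\le q^{n+1}(q-1)^{|E|-n}$, which is the claim.
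\end{proof}

The second estimate does not depend on \eqref{hyp}. A perfect matching $M$ of $[n]\times[4]$ projects to a $4$-regular graph $\Gamma_M$ on $[n]$ with edge set $M$. For $q,y>0$, put
\[
\Sigma_n=\sum_M\sum_{S\subseteq M}\Big(-\frac1q\Big)^{|M\setminus S|}\prod_C\big(q-y|C|\big),
\]
where $C$ runs over the vertex sets of the components of $([n],S)$.

\begin{proposition}
\label{prop:lower}
For all $q,y>0$,
\[
\limsup_{n\to\infty}\Big(\frac{|\Sigma_n|}{n!^2}\Big)^{1/n}\ge\frac{16(3q+y)}{q^2}.
\]
\end{proposition}

The proof is in Appendix~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{thm:flows} for $3<q<4$]
Assume \eqref{hyp}, and choose $y>0$ with $(1+y)(q-1)=3$. Expanding $\prod_C(q-y|C|)$ amounts to choosing at most one terminal in each component. So \eqref{gadget} gives
\[
\Sigma_n=q^{-2n}\sum_M\sum_{X\subseteq[n]}(-y)^{|X|}h_{\Gamma_M,X}(\hat0),
\]
where for $X=\emptyset$ we read $h$ as $Z_{\Gamma_M}$ and $\Gamma_M/X$ as $\Gamma_M$.

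The graph $\Gamma'=\Gamma_M/X$ has $2n$ edges and at most $n$ vertices. Hence $\nu(\Gamma')\ge n+\kappa(\Gamma')$, and clearly $\kappa(\Gamma')\le\kappa(\Gamma_M)$. By \eqref{closing} and Lemmas~\ref{lem:mono} and~\ref{lem:upper},
\[
q^{-2n}|h_{\Gamma_M,X}(\hat0)|\le q^{-2n}Z_{\Gamma'}(q)\le q^{\kappa(\Gamma')}\Big(1-\frac1q\Big)^{\nu(\Gamma')}\le3^{\kappa(\Gamma_M)}\Big(1-\frac1q\Big)^n.
\]
For independent standard Gaussians $g_1,g_2,g_3$, Wick's formula gives
\[
\sum_M3^{\kappa(\Gamma_M)}=\E(g_1^4+g_2^4+g_3^4)^n\le\E(g_1^2+g_2^2+g_3^2)^{2n}=(4n+1)!!\le(4n+1)16^nn!^2.
\]
The sum over $X$ contributes a factor $(1+y)^n$, so
\[
|\Sigma_n|\le(4n+1)\,n!^2\Big(\frac{16(1+y)(q-1)}q\Big)^n=(4n+1)\,n!^2\Big(\frac{48}q\Big)^n.
\]
This contradicts Proposition~\ref{prop:lower}, because $16(3q+y)/q^2>48/q$.
\end{proof}

We end with the cases that remain.

\begin{problem}
Does \eqref{bunkbed} hold on all graphs for every integer $q\ge2$? The first undecided value is $q=7$. Does it hold on all graphs for some non-integer $q>4$ and some $p\in(0,1)$?
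\end{problem}

By Corollary~\ref{cor:criteria}, any $q$ as in the second question would have to satisfy $F_\Gamma(q)\ge0$ for every Eulerian graph $\Gamma$.

\begin{thebibliography}{99}

\bibitem{ALR}
A. Ayyer, S. Linusson and M. Ravichandran, \emph{The bunkbed problem and the random cluster model}, arXiv:2509.18788 (2025).

\bibitem{BK}
J. van den Berg and J. Kahn, \emph{A correlation inequality for connection events in percolation}, Ann. Probab. \textbf{29} (2001), 123--126.

\bibitem{Dong}
F. M. Dong, \emph{On zero-free intervals of flow polynomials}, arXiv:1403.1916 (2014).

\bibitem{Ginibre}
J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{GPZ}
N. Gladkov, I. Pak and A. Zimin, \emph{The bunkbed conjecture is false}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025); arXiv:2410.02545.

\bibitem{GJ}
L. A. Goldberg and M. Jerrum, \emph{The complexity of computing the sign of the Tutte polynomial}, SIAM J. Comput. \textbf{43} (2014); arXiv:1202.0313.

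\bibitem{Grimmett}
G. Grimmett, \emph{The random-cluster model}, Springer, Berlin, 2006.

\bibitem{Haggstrom}
O. H\"aggstr\"om, \emph{Probability on bunkbed graphs}, Proceedings of FPSAC 2003.

\bibitem{Hollom}
L. Hollom, \emph{The bunkbed conjecture is not robust to generalisation}, arXiv:2406.01790 (2024).

\bibitem{LEC}
A. Lempel, S. Even and I. Cederbaum, \emph{An algorithm for planarity testing of graphs}, in Theory of Graphs (Rome, 1966), Gordon and Breach, New York, 1967, 215--232.

\bibitem{MMS}
A. Messager and S. Miracle-Sol\'e, \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. \textbf{17} (1977), 245--262.

\bibitem{Sauzin}
D. Sauzin, \emph{Introduction to 1-summability and resurgence}, arXiv:1405.0356 (2014).

\end{thebibliography}

\appendix

\section{An average over $4$-regular graphs}
\label{sec:app}

This appendix contains the proof of Proposition~\ref{prop:lower}. The numbers $\Sigma_n$ occur in the asymptotic expansion of a one-dimensional integral, and we locate a singularity of the Borel transform of that expansion.

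Fix $q,y>0$, and put
\[
\phi(\psi)=\frac q2\psi^2-\frac{3q+y}4\psi^4,\qquad\psi_*=\sqrt{\frac q{3q+y}},\qquad t_*=\phi(\psi_*)=\frac{q^2}{4(3q+y)}.
\]
Then $\phi'>0$ on $(0,\psi_*)$ and $\phi'(\psi_*)=0$. On the interval $\Lambda=[-\psi_*,\psi_*]$ we have $\phi(\psi)\ge q\psi^2/4$. Since $y>0$, we also have $1-3\psi^2>0$ on $\Lambda$.

Call a formal series $a=\sum_{\ell\ge0}a_\ell(\psi)\eps^\ell$ \emph{tame} if its Borel transform
\[
\widehat a(\psi,t)=\sum_{\ell\ge0}a_\ell(\psi)\frac{t^\ell}{\ell!}
\]
is the Taylor series at $t=0$ of a function holomorphic on a complex neighbourhood of $\Lambda\times[0,t_*]$. The following closure properties are standard in Borel summation; see~\cite{Sauzin}.

\begin{lemma}
\label{lem:tame}
Sums and products of tame series are tame. If $a$ is tame, then so are $(a-a_0)/\eps$ and $\exp(a)$. If moreover $a_0>0$ on $\Lambda$, then every real power of $a$ is tame.
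\end{lemma}

\begin{proof}
Shrink the neighbourhood to a product of bounded convex sets on which the transforms and their $t$-derivatives are bounded. The transform of $(a-a_0)/\eps$ is $\partial_t\widehat a$, and
\[
\widehat{ab}(\psi,t)=a_0(\psi)\widehat b(\psi,t)+\int_0^t\partial_t\widehat a(\psi,s)\,\widehat b(\psi,t-s)\,ds.
\]
If $a_0=0$ and $|\partial_t\widehat a|\le C$, this formula gives $|\widehat{a^k}|\le(C|t|)^k/k!$ by induction. Hence $H(a)$ is tame for every function $H$ holomorphic near $0$. For general $a$, apply this to $a-a_0$ and to $a/a_0-1$.
\end{proof}

For $\eps>0$, $\psi\in\Lambda$ and $j\in\{0,4\}$, put $\lambda=\psi-\psi^3$ and
\[
f_j(\psi,\eps)=\frac1{\sqrt{2\pi\eps}}\int_{\mathbb R}x^j\exp\Big(-\frac1\eps\Big(\frac{x^2}2+\frac{x^4}4-i\lambda x\Big)\Big)\,dx.
\]
The substitution $x\mapsto-x$ shows that $f_j$ is real.

\begin{lemma}
\label{lem:inner}
As $\eps\downarrow0$ there are asymptotic expansions, uniform for $\psi\in\Lambda$,
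\[
f_j(\psi,\eps)\sim\exp\Big(-\frac1\eps\Big(\frac{\psi^2}2-\frac{3\psi^4}4\Big)\Big)\,a^{(j)}(\psi,\eps).
\]
The series $a^{(j)}$ are tame and have real coefficients on $\Lambda$. Their constant terms are $a^{(0)}_0=(1-3\psi^2)^{-1/2}$ and $a^{(4)}_0=\psi^4a^{(0)}_0$.
\end{lemma}

\begin{proof}
Shift the contour to $x=i\psi+\zeta$ with $\zeta\in\mathbb R$. Then
\[
\frac{x^2}2+\frac{x^4}4-i\lambda x=\frac{\psi^2}2-\frac{3\psi^4}4+R_\psi(\zeta),\qquad R_\psi(\zeta)=\frac{1-3\psi^2}2\zeta^2+i\psi\zeta^3+\frac{\zeta^4}4.
\]
Since $\operatorname{Re}R_\psi(\zeta)\ge(1-3\psi_*^2)\zeta^2/2$, the saddle point method applies uniformly. Let $\zeta(\psi,s)$ be the analytic solution of $R_\psi(\zeta)=s^2/2$ near $s=0$ with $\zeta(\psi,0)=0$ and $\partial_s\zeta(\psi,0)=(1-3\psi^2)^{-1/2}$. The coefficients of the expansion are
\[
a^{(j)}_\ell(\psi)=(2\ell-1)!!\,[s^{2\ell}]\,k_j(\psi,s),\qquad\text{where}\quad k_j=(i\psi+\zeta)^j\partial_s\zeta.
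\]
They are real because $f_j$ is, and the constant terms are as stated.

To see that the series are tame, consider the real quartic
\[
R_\psi(i\rho)=-\frac{1-3\psi^2}2\rho^2+\psi\rho^3+\frac{\rho^4}4.
\]
It has a local maximum at $0$, and a local minimum with negative value on each side. These are all three of its critical points, so $R_\psi$ has no positive critical value. Thus all roots of $R_\psi(\zeta)=s^2/2$ are simple for real $s\ne0$. It follows that $\zeta$, and with it $k_j$, continues analytically to a neighbourhood of $\Lambda\times\mathbb R$. Comparing coefficients gives
\[
\widehat{a^{(j)}}(\psi,t)=\frac1\pi\int_0^\pi k_j\big(\psi,\sqrt{2t}\cos\vartheta\big)\,d\vartheta.
\]
The right hand side is an even analytic function of $\sqrt{2t}$, so it is holomorphic near $\Lambda\times[0,t_*]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider the integral
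\[
\mathcal I(\eps)=\frac1{\sqrt{2\pi\eps}}\int_\Lambda f_0^{\,q}\exp\Big(\frac{yf_4}{4\eps f_0}\Big)(1-3\psi^2)\,d\psi.
\]
By Lemma~\ref{lem:inner}, $f_0>0$ on $\Lambda$ for small $\eps$, and the integrand has the uniform expansion $e^{-\phi(\psi)/\eps}c(\psi,\eps)$, where
\[
c=(1-3\psi^2)\,\big(a^{(0)}\big)^q\exp\Big(\frac y{4\eps}\Big(\frac{a^{(4)}}{a^{(0)}}-\psi^4\Big)\Big).
\]
The series $c$ is tame by Lemma~\ref{lem:tame}, and $c_0>0$ on $\Lambda$. Near $0$, let $\psi(s)$ be the increasing solution of $\phi(\psi)=s^2/2$, and write $c_\ell(\psi(s))\psi'(s)=\sum_kc_{\ell,k}s^k$. Laplace's method gives
\begin{equation}
\label{laplace}
\mathcal I(\eps)\sim\sum_{n\ge0}\mathcal I_n\eps^n,\qquad\mathcal I_n=\sum_{k+\ell=n}(2k-1)!!\,c_{\ell,2k}.
\end{equation}

We first show that
\begin{equation}
\label{identify}
\mathcal I_n=q^{-1/2}\,\frac{\Sigma_n}{(-4)^nn!}.
\end{equation}
Let $g$ be a standard Gaussian. Give each partial matching of $[n]\times[4]$ a factor $\xi$ for every unmatched point. By Wick's formula, the exponential generating function of these matchings is the formal series
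\[
U(z,\xi)=\sum_{n\ge0}\frac{z^n}{n!}\,\E(g+\xi)^{4n}.
\]
By the exponential formula, an additional factor $q-y|C|$ for each component $C$ changes this to $\exp((q-yz\partial_z)\log U)$. A set of $2k$ unmatched points can be paired up in $(2k-1)!!$ ways, each with weight $(-1/q)^k$ in $\Sigma_n$. The total is $\E(i\eta)^{2k}$ for a centred Gaussian $\eta$ of variance $1/q$. Hence, coefficient by coefficient,
\begin{equation}
\label{egf}
\sum_{n\ge0}\Sigma_n\frac{z^n}{n!}=\sqrt{\frac q{2\pi}}\int_{\mathbb R}e^{-q\eta^2/2}\,U(z,i\eta)^q\exp\Big(-y\,\frac{z\partial_zU(z,i\eta)}{U(z,i\eta)}\Big)\,d\eta.
\end{equation}

In $\mathcal I(\eps)$ we have $(1-3\psi^2)\,d\psi=d\lambda$. Substitute $\lambda=\sqrt\eps\,\eta$. Since $\phi\ge q\lambda^2/4$ on $\Lambda$, the range $|\eta|>\eps^{-1/8}$ contributes less than any power of $\eps$. In the remaining range, put $z=-\eps/4$ and shift the contour in $f_j$ to $x=\sqrt\eps(g+i\eta)$. This gives
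\[
e^{\eta^2/2}f_0=\E\,e^{z(g+i\eta)^4},\qquad-\frac{e^{\eta^2/2}f_4}{4\eps}=\E\big[z(g+i\eta)^4e^{z(g+i\eta)^4}\big].
\]
As $\operatorname{Re}(g+i\eta)^4\ge-8\eta^4$, the exponentials inside the expectations are uniformly bounded. By Taylor's theorem, for each $K$ the two expectations agree with the first $K$ terms of $U(z,i\eta)$ and of $z\partial_zU(z,i\eta)$ up to $O(\eps^K(1+\eta^4)^K)$. The $n$th terms of these series are $O(\eps^n(1+\eta^4)^n)$, and $\eps(1+\eta^4)\to0$ uniformly. So we may substitute these expansions into the integrand and integrate term by term against $e^{-q\eta^2/2}$. Comparison with \eqref{egf} proves \eqref{identify}.

Next, for $0<t<t_*$, let $\psi_t\in(0,\psi_*)$ be the solution of $\phi(\psi_t)=t$, and put
\[
b(t)=\frac1{\sqrt{2\pi}}\int_{-\psi_t}^{\psi_t}\widehat c\big(\psi,t-\phi(\psi)\big)\,d\psi.
\]
Since $c$ is tame, $b$ is real analytic on $(0,t_*)$. For small $t$, change variables to $s$ and use the beta integral
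\[
\frac1{\sqrt{2\pi}}\int_{-\sqrt{2t}}^{\sqrt{2t}}s^{2k}\,\frac{(t-s^2/2)^\ell}{\ell!}\,ds=(2k-1)!!\,\frac{t^{k+\ell+1/2}}{\Gamma(k+\ell+3/2)},
\]
where $\Gamma$ now denotes the gamma function. Together with \eqref{laplace}, this shows that for small $t>0$,
\begin{equation}
\label{borel}
b(t)=\sqrt t\,\sum_{n\ge0}\frac{\mathcal I_n}{\Gamma(n+3/2)}\,t^n.
\end{equation}
On the other hand, $\partial_t\widehat c$ is bounded on $\Lambda\times[0,t_*]$, so
\[
b'(t)=\frac{c_0(\psi_t)+c_0(-\psi_t)}{\sqrt{2\pi}\,\phi'(\psi_t)}+O(1)\longrightarrow\infty\qquad\text{as }t\uparrow t_*.
\]
If the power series in \eqref{borel} had radius of convergence greater than $t_*$, then \eqref{borel} would hold on all of $(0,t_*)$, and $b'$ would stay bounded near $t_*$. So the radius is at most $t_*$. By \eqref{identify} and the Cauchy--Hadamard formula,
\[
\limsup_{n\to\infty}\Big(\frac{|\Sigma_n|}{n!^2}\Big)^{1/n}\ge\frac4{t_*}=\frac{16(3q+y)}{q^2}.\qedhere
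\]
\end{proof}

\end{document}
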